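\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{intuition}[theorem]{Intuition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\tP}{\tilde{\mathbb{P}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tQ}{\tilde{\mathbb{Q}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\s}{\mathfrak{s}}
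\newcommand{\ts}{\tilde{\mathfrak{s}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tm}{\tilde{\mathfrak{m}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tk}{\tilde{\mathfrak{k}}}
\newcommand{\cl}{\mathfrak{t}}
\newcommand{\tcl}{\tilde{\mathfrak{t}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tn}{\tilde{\mathfrak{n}}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Separating Times for Arbitrary One-Dimensional Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two probability measures on a filtered space are equivalent up to their separating time and singular from then on. Criens and Urusov computed this time for two regular conservative diffusions whose state spaces are intervals with a common interior. We compute it for any two one-dimensional strong Markov processes whose paths are continuous up to their lifetime. Shunts, traps, entrance points, killing and different state spaces are all allowed. The separating time is the exit time of a deterministic interval. On paths that never leave this interval, a deterministic rule decides whether the laws separate at the lifetime or not at all. The main ingredient is a single energy functional of the characteristics. It contains the known integral tests, a test for entrance points, and a Kakutani series for the passage through infinitely many regular intervals. Examples show that the exit time representation fails for Markov processes that are not strong Markov, and on the circle.
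\end{abstract}

\maketitle

\section{Introduction}

This paper determines whether, and at which moment, the laws of two one-dimensional diffusions lose their equivalence. We use the word \emph{diffusion} in the sense of It\^o and McKean \cite{IM}: a strong Markov process on an interval whose paths are continuous up to a possibly finite lifetime. Nothing else is assumed.

One usually also requires the process to be \emph{regular} (every state can be reached from every interior state) and \emph{conservative} (the lifetime is infinite). Simple models violate these requirements. The solution of $dX_t=dt+X_t\,dW_t$ crosses the origin from left to right and never comes back. A Bessel process of dimension at least two can start in the origin but cannot return to it. A price process that is subject to default is killed. In general, the state space splits into countably many regular intervals and a remaining set, possibly of Cantor type, on which the process moves in one direction only or stops.

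We work with the \emph{separating time} of Cherny and Urusov \cite{CherUru}, which encodes all absolute continuity and singularity relations between two laws. Criens and Urusov \cite[Theorem~2.18]{CU} computed it for two regular conservative diffusions whose state spaces have the same interior. Our main result, Theorem~\ref{thm:main}, removes all three hypotheses. It is stated in terms of an \emph{energy} $\En(x,y)$, a sum of explicit integrals over the regular intervals between $x$ and $y$. Theorem~\ref{thm:passage} shows that this energy also controls the Hellinger affinity of first passage paths, with universal constants.

Three phenomena appear that are absent from the regular conservative case. First, a starting point at infinite scale can be non-separating, and an integral test decides whether it is. Second, the laws can separate at an accumulation point of regular intervals although the passage through each single interval preserves equivalence. Third, they can separate at the lifetime because of the place of death.

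Let us place the result in the literature. Orey \cite{Orey} characterized local equivalence of regular diffusions on the line. Separating times of stochastic differential equations under the Engelbert--Schmidt conditions were found in \cite{CherUru,MU}. Changes of drift for general scale and speed, with reflection, were studied by Desmettre, Leobacher and Rogers \cite{DLR}. The closest work is \cite{CU}, from which we take the function $\beta$ and the notion of a good regular point. Structural consequences of absolute continuity on general state spaces were obtained by Kunita \cite{Kunita} and, for symmetric processes, in \cite{Fitz,CFTYZ}. A diffusion that passes through a one-way point is typically not symmetric, see \cite{Li}. We know of no earlier description of the separating time for non-regular or killed general diffusions.

Our proof does not use the results of \cite{CU}, so it also gives a short new treatment of the regular case. It does rely on several known ideas. The reduction to Brownian motion by a time change goes back to \cite{Orey} and is central in \cite{CU}. Ray--Knight arguments for integral tests appear in \cite{MUc,DLR}; we use the Ray--Knight theorem also to derive the regularity of scale and speed. Bounding a Hellinger integral by H\"older's inequality is standard in the theory of Hellinger processes \cite[Chapter~V]{JS}. Infinitely many regular intervals are handled by Kakutani's theorem \cite{Kak}.

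Section~\ref{sec:results} contains the framework and the results, and Section~\ref{sec:proof} the proofs. Examples are collected in Appendix~\ref{app:ex}. Appendix~\ref{app:facts} proves the path properties of diffusions that we use.

\section{Separating Times for Arbitrary Diffusions}\label{sec:results}

We first recall separating times, then describe the characteristics of a diffusion, and then state the results.

\subsection{Separating Times}

Let $\PP,\tP$ be probability measures on a space $(\Omega,\F)$ with a right-continuous filtration $(\F_t)_{t\ge0}$, and put $\F_\infty=\F$. ``Almost surely'' refers to both measures. Add a point $\delta>\infty$ to $[0,\infty]$. By \cite[Theorem~2.1]{CherUru}, there is an a.s.\ unique $S\colon\Omega\to[0,\infty]\cup\{\delta\}$ with $\{S\le t\}\in\F_t$ for all $t\in[0,\infty]$ such that, for every stopping time $\tau$ and $B\in\F_\tau$,
\begin{equation}\label{eq:sep}
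\begin{split}
\PP\sim\tP\text{ on }\F_\tau\cap B&\iff S>\tau\text{ a.s.\ on }B,\\
\PP\perp\tP\text{ on }\F_\tau\cap B&\iff S\le\tau\text{ a.s.\ on }B.
\end{split}
\end{equation}
This $S$ is the \emph{separating time}. In particular, $\PP\ll\tP$ if and only if $\PP(S=\delta)=1$.

A \emph{singular set} of two $\sigma$-finite measures is a measurable set on which they are singular and off which they are equivalent. It exists by the Lebesgue decomposition. The \emph{Hellinger affinity} of two finite measures is $H(\mu,\tilde\mu)=\int\sqrt{d\mu\,d\tilde\mu}$. It vanishes exactly if $\mu\perp\tilde\mu$. It is increasing in each argument, multiplicative over products, and does not decrease when both measures are mapped by the same measurable map. Kakutani's theorem \cite{Kak} says that countable products of probability measures $\mu_j\sim\tilde\mu_j$ have affinity $\prod_jH(\mu_j,\tilde\mu_j)$, and are equivalent if this number is positive.

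\subsection{The Canonical Framework and the Characteristics}

Put $\Rb=[-\infty,\infty]$. Let $\Omega$ be the set of paths that are continuous and $\Rb$-valued on $[0,\zeta)$, where $\zeta\in(0,\infty]$, and sit in a cemetery $\dagger$ from time $\zeta$ on. Let $\X$ be the coordinate process, $\F=\sigma(\X_t,t\ge0)$ and $\F_t=\bigcap_{u>t}\sigma(\X_r,r\le u)$. Note that $\F_\zeta=\F$. We write $\kappa_\tau\X$ for the path sent to $\dagger$ at time $\tau$, and $T_y=\inf(t\ge0\colon\X_t=y)\in[0,\infty]$.

A \emph{diffusion} on an interval $J\subset\Rb$ is a Borel family $(\PP_x)_{x\in J}$ of laws of $J\cup\{\dagger\}$-valued paths with $\PP_x(\X_0=x)=1$ that has the strong Markov property at all $(\F_t)$-stopping times. We let the process stay forever in $x$ if it starts in $x\notin J$. So we may and do take $J=\Rb$.

Put $p(x,y)=\PP_x(T_y<\infty)$. A point $x$ is \emph{rising} if $p(x,y)>0$ for some $y>x$, and \emph{falling} if $p(x,y)>0$ for some $y<x$. The relation $p(x,y)p(y,x)>0$ partitions $\Rb$ into intervals, which we call \emph{classes}. A class with more than one point is a \emph{cell}. The \emph{type} of a point records whether it is rising, whether it is falling, and whether it lies in a cell. A point that is both rising and falling is \emph{regular}, and one that is neither is a \emph{trap}. Any other point is \emph{reflecting} if it lies in a cell, and a \emph{shunt} if it does not. For example, an entrance boundary from which the process can start is a shunt, and an absorbing boundary is a trap.

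Inside a cell we have the classical representation, see \cite[Chapters~4 and~5]{IM} or \cite[Chapter~II]{BS}.

\begin{theorem}[It\^o--McKean]\label{thm:IM}
For every cell $C$ there are a continuous strictly increasing function $\s\colon C\to\mathbb R$, a Radon measure $\m$ on $C$ with full support, and a Radon measure $\kk$ on $C$ with the following property. Let $x\in C$, and let $W$ be a Brownian motion with $W_0=\s(x)$ and local times $\ell$, run until it hits $\s(b)$ for an endpoint $b\notin C$. Let $\gamma$ be the right-continuous inverse of $r\mapsto\int_C\ell_r^{\s(z)}\m(dz)$, and put
\begin{equation}\label{eq:rep}
Y_t=\s^{-1}(W_{\gamma_t}),\qquad L^z_t=\ell^{\s(z)}_{\gamma_t},\qquad A_t=\int_CL^z_t\,\kk(dz).
\end{equation}
Under $\PP_x$, the path up to the time it leaves $C$ has the law of $Y$, killed when $A$ exceeds an independent standard exponential variable.
\end{theorem}

The value of $\s$ at an endpoint is the limit from inside the cell under consideration. Replacing $(\s,\m,\kk)$ by $(c\s+c',\m/c,\kk/c)$ with $c>0$ does not change the process. Since $L_t$ is the continuous $\m$-density of the occupation measure, $L$ and $A$ are functionals of the path. The part of $\PP_x$ on which the path is killed by $A$ equals
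\begin{equation}\label{eq:kill}
\int_C\Theta_z\,\kk(dz),\qquad\Theta_z(F)=\EE\Big[\int\1_F(\kappa_tY)\,e^{-A_t}\,d_tL^z_t\Big].
\end{equation}
At a trap $x$ the path rests for an exponential time, and we denote the rate of this time by $\kk(\{x\})\in[0,\infty)$. We regard $\kk$ as one measure on $\Rb$, carried by the cells and the traps.

The next lemma describes the global behavior. Its content is essentially classical \cite[Chapters~3 and~4]{IM}, and we prove it in Appendix~\ref{app:facts}.

\begin{lemma}\label{lem:structure}
For every diffusion and every $x$ the following hold.
\begin{enumerate}
\item The regular points are the interior points of the cells. If the left endpoint $a$ of a cell is rising and does not belong to the cell, then $\s(a)=-\infty$. The type of $x$ is determined by $\PP_x$ on $\F_0$.
\item $\PP_x$-a.s., the path visits the classes in monotone order, never returns to a class it has left, and is constant on a time interval only in a trap.
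\item There is a diffuse measure $\cl$ on the set of shunts, not depending on $x$, with the following property. For every $y$, $\PP_x$-a.s.\ on $\{T_y<\infty\}$, the time spent in shunts before $T_y$ is the $\cl$-measure of the interval between $x$ and $y$.
\item $\PP_x$-a.s., the path has exactly one of the following \emph{fates}.
\begin{itemize}
\item \emph{Escape:} the limit $\X_{\zeta-}$ exists and is never visited. Here $\zeta$ may be finite or infinite.
\item \emph{Killing:} $\zeta<\infty$, and $\X_{\zeta-}$ exists and has been visited.
\item \emph{Recurrence:} $\zeta=\infty$, and some point is visited at arbitrarily large times.
\end{itemize}
In the last two cases the path ends its life in one cell or trap. On the event of killing, $\X_{\zeta-}$ lies in this class, and its law is equivalent to the restriction of $\kk$ to $\{y\colon p(x,y)>0\}$. On the event of recurrence, the points visited at arbitrarily large times form a \emph{recurrent class}. This means a class $C$ with $\kk(C)=0$ which is a trap, or a cell such that $|\s(b)|=\infty$ for each endpoint $b\notin C$.
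\end{enumerate}
\end{lemma}

Given a starting point $x_0$, we define the \emph{escape measure}
\[
\n(dz)=\PP_{x_0}(\text{escape},\ \X_{\zeta-}\in dz).
\]
It records the killing that takes place on first arrival at a point, which $\kk$ does not see. It thus plays the role of the shunt killing measure of \cite{IM}. It also records the points that are approached in infinite time.

\subsection{Main Results}

Let $(\PP_x)$ and $(\tP_x)$ be any two diffusions. Objects belonging to the second one carry a tilde. We fix $x_0$ and write $S$ for the separating time of $\PP_{x_0}$ and $\tP_{x_0}$.

\begin{definition}[Compatibility]\label{def:comp}
The diffusions are \emph{compatible} on an interval $I$ if the following hold.
\begin{enumerate}
\item Every point of $I$ has the same type for both diffusions.
\item $\cl=\tcl$ on $I$.
\item For every cell $C$ such that $C\cap I$ has more than one point, there are a continuous function $\rho\colon C\cap I\to(0,\infty)$ and a Borel function $\beta$, square integrable with respect to $\ts$ on compact subsets of $C\cap I$, such that
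\[
d\s=\rho\,d\ts,\qquad d\tm=\rho\,d\m,\qquad d\log\rho=\beta\,d\ts\qquad\text{on }C\cap I.
\]
\end{enumerate}
\end{definition}

By (i), the cells of both diffusions cut the same non-degenerate intervals out of $I$, so (iii) makes sense. Compatibility is a local property.

\begin{definition}[Energy]
Let $x<y$. If the diffusions are not compatible on $[x,y)$, put $\En(x,y)=\infty$. Otherwise, put
\begin{equation}\label{eq:energy}
\En(x,y)=\sum_{(a,b)}\int_a^b\big(\ts(b)-\ts(z)\big)\beta(z)^2\,\ts(dz)=\sum_{(a,b)}\int_a^b\Big(\int_a^w\beta^2\,d\ts\Big)\ts(dw).
\end{equation}
The sums run over the connected components $(a,b)$ of the set of regular points in $(x,y)$, and $\infty\cdot0=0$. For $x>y$ we use the mirror image of this definition, with the interval $(y,x]$ and the weight $\ts(z)-\ts(a)$. Finally, $\En(x,x)=0$.
\end{definition}

The energy does not depend on the normalization of the scale functions. It does not increase when the interval shrinks.

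\begin{definition}[Good points]
A point $x$ is \emph{good} if it has the same type for both diffusions and one of the following holds.
\begin{enumerate}
\item It is regular, and the diffusions are compatible on a neighborhood of $x$.
\item It is rising but not falling, and $\En(x,y)<\infty$ for some $y>x$.
\item It is falling but not rising, and $\En(x,y)<\infty$ for some $y<x$.
\item It is a trap.
\end{enumerate}
\end{definition}

If $x_0$ is not good, put $G=\varnothing$. Otherwise, put
\[
G=\big\{y\colon y\text{ is good},\ \En(x_0,y)<\infty,\ p(x_0,y)\tilde p(x_0,y)>0\big\}.
\]
If $y\in G$, then every point between $x_0$ and $y$ satisfies the same three conditions. Hence $G$ is an interval, and only its endpoints can be traps. We set
\[
U=\inf(t<\zeta\colon\X_t\notin G),\qquad\text{with }\inf\varnothing=\delta.
\]
Let $N_\kk\subset G$ be a singular set of $\kk|_G$ and $\tk|_G$, and let $N_\n$ be a singular set of $\n$ and $\tn$.

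\begin{definition}[Separating fates]
A path with $U=\delta$ has a \emph{separating fate} in the following cases.
\begin{enumerate}
\item It escapes, and $\X_{\zeta-}\in N_\n$ or $\En(x_0,\X_{\zeta-})=\infty$.
\item It is killed, and $\X_{\zeta-}\in N_\kk$.
\item It is recurrent in a class $C$, and $\kk(C)+\tk(C)>0$ or $C$ is a cell on which $\rho$ is not constant.
\end{enumerate}
We set $R=\zeta$ on these paths and $R=\delta$ on all other paths.
\end{definition}

\begin{theorem}\label{thm:main}
For any two diffusions and any starting point $x_0$, we have $\PP_{x_0},\tP_{x_0}$-a.s.
\[
S=U\wedge R.
\]
\end{theorem}

The proof rests on a dichotomy for first passages. For $x\ne y$, let $\pi_{x,y}$ be the law of $\kappa_{T_y}\X$ under the restriction of $\PP_x$ to $\{T_y<\infty\}$. It has mass $p(x,y)$. Put $h(x,y)=H(\pi_{x,y},\tpi_{x,y})$.

\begin{theorem}\label{thm:passage}
Let $x\neq y$.
\begin{enumerate}
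\item We have $h(x,y)\le(1+\frac3{32}\En(x,y))^{-1/3}$. In particular, $\pi_{x,y}\perp\tpi_{x,y}$ if $\En(x,y)=\infty$.
\item If $\En(x,y)<\infty$, $x$ is not regular and $p(x,y)\tilde p(x,y)>0$, then $\pi_{x,y}\sim\tpi_{x,y}$. If moreover $p(x,y)=\tilde p(x,y)=1$, then $h(x,y)\ge e^{-\En(x,y)/8}$.
\end{enumerate}
\end{theorem}

\begin{intuition}
A first passage consists of independent crossings of cells, joined by a deterministic motion along the shunts. Without killing, each term of \eqref{eq:energy} is four times the relative entropy of one crossing. The Ray--Knight theorem makes the local times of a crossing quadratic in a Gaussian process. So, as for Gaussian measures, equivalence should hold exactly when the total entropy is finite.
\end{intuition}

Without killing, the hitting probabilities and the escape measures drop out of the answer.

\begin{corollary}\label{cor:cons}
Suppose that both diffusions are conservative. Then a.s.
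\[
S=\inf\big(t\ge0\colon\X_t\text{ is not good or }\En(x_0,\X_t)=\infty\big)
\]
whenever there is such a $t$. On the remaining paths, $S=\infty$ if the path escapes to a point $z$ with $\En(x_0,z)=\infty$ or is recurrent in a cell on which $\rho$ is not constant, and $S=\delta$ otherwise.
\end{corollary}

\begin{discussion}
Corollary~\ref{cor:cons} covers all pairs treated in \cite[Theorem~2.18]{CU}, and the conditions correspond as follows. Good regular points are the non-separating interior points of \cite{CU}. For a boundary point $b$ with $|\ts(b)|<\infty$, finiteness of $\En(x,b)$ for $x$ near $b$ means that $b$ is half-good in the sense of \cite{CU}. For a reflecting boundary point, compatibility up to and including $b$ is the additional requirement in \cite[Definition~2.14]{CU}. Identical laws and two reflecting boundaries are separate cases in \cite{CU}. Here both fall under the rule for recurrence.
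\end{discussion}

\begin{corollary}\label{cor:ac}
\begin{enumerate}
\item $\PP_{x_0}\perp\tP_{x_0}$ on $\F_0$ if and only if $x_0$ is not good.
\item $\PP_{x_0}\ll\tP_{x_0}$ if and only if all of the following hold:
\begin{itemize}
\item $G=\{y\colon p(x_0,y)>0\}$ and $\kk\ll\tk$ on $G$;
\item $\n\ll\tn$ and $\En(x_0,z)<\infty$ for $\n$-a.e.\ $z$;
\item on every recurrent class $C\subset G$ of the first diffusion, $\tk$ vanishes and, if $C$ is a cell, $\rho$ is constant.
\end{itemize}
\end{enumerate}
\end{corollary}

\section{Proof of the Main Theorem}\label{sec:proof}

All statements about passages are formulated for $x<y$. Their mirror images hold by symmetry.

\subsection{Some Preparations}

\subsubsection{Passages}
Let $\Omega_y$ be the event that $T_w<\infty$ for all $w<y$ close to $y$, and put $T_{y-}=\lim_{w\uparrow y}T_w$ on $\Omega_y$. Let $\pi_{x,y-}$ be the law of $\kappa_{T_{y-}}\X$ under the restriction of $\PP_x$ to $\Omega_y$. Denote its mass by $p(x,y-)$, and put $h(x,y-)=H(\pi_{x,y-},\tpi_{x,y-})$.

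For $x<w<y$, the strong Markov property shows that $\pi_{x,y}$ is the image of $\pi_{x,w}\otimes\pi_{w,y}$ under concatenation. The same holds with $y-$ in place of $y$. Concatenation is inverted by cutting at $T_w$, so
\begin{equation}\label{eq:mult}
h(x,y)=h(x,w)h(w,y),\qquad h(x,y)\le h(x,y-)\le h(x,w).
\end{equation}

\begin{lemma}\label{lem:cond}
\begin{enumerate}
\item $\pi_{x,y}$ is a constant multiple of $\pi_{x,y-}$.
\item For $\n$-a.e.\ $z>x_0$ we have $p(x_0,z-)>0$, and the conditional $\PP_{x_0}$-law of the path given that it escapes to $z$ is $\pi_{x_0,z-}/p(x_0,z-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A probability measure under which $T_w\uparrow\zeta$ as $w\uparrow y$ is determined by the laws of $\kappa_{T_w}\X$ for rational $w<y$. For the normalizations of $\pi_{x,y}$ and of $\pi_{x,y-}$, these laws are $\pi_{x,w}/p(x,w)$. This proves (i).

For (ii), note that $p(x_0,z-)\ge\n([z,\infty])>0$ for $\n$-a.e.\ $z>x_0$. For rational $w>x_0$ with $p(x_0,w)>0$ and Borel sets $D\subset(w,\infty]$, the strong Markov property gives
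\[
\PP_{x_0}(\kappa_{T_w}\X\in F,\ \text{escape},\ \X_{\zeta-}\in D)=\frac{\pi_{x_0,w}(F)}{p(x_0,w)}\,\n(D).
\]
So for $\n$-a.e.\ $z$ the conditional law gives $\kappa_{T_w}\X$ the law $\pi_{x_0,w}/p(x_0,w)$ for all rational $w\in(x_0,z)$. The uniqueness remark above finishes the proof.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $B\in\F$, and let $\tau$ be a random time with $0<\tau\le\zeta$ on $B$. If the laws of $\kappa_\tau\X$ under the restrictions of $\PP_{x_0}$ and $\tP_{x_0}$ to $B$ are equivalent, then $S\ge\tau$ a.s.\ on $B$.
\end{lemma}

\begin{proof}
Fix a rational $q\ge0$ and $D\in\F_q$ with $\PP_{x_0}(D\cap\{S\le q\})=\tP_{x_0}(D^c\cap\{S\le q\})=0$. On $\{q<\tau\}$, the path $\X$ lies in a set from $\F_q$ if and only if $\kappa_\tau\X$ does. By the assumed equivalence, the intersections of $B\cap\{S\le q<\tau\}$ with $D$ and with $D^c$ are therefore null for both measures.
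\end{proof}

\subsubsection{Charts}
A \emph{chart} is a compact non-degenerate subinterval $I$ of a cell on which the diffusions are compatible. Let $\QQ_x$ be the law of the process $Y$ from \eqref{eq:rep} when $C$ and $\m$ are replaced by $I$ and $\m|_I$. This process is reflected at both ends of $I$ and is not killed. Define $\tQ_x$ in the same way.

We use the first Ray--Knight theorem \cite[Theorem~XI.2.2]{RY} in the following form. For a Brownian motion started in $\s(u)$ and stopped on hitting $\s(v)>\s(u)$,
\begin{equation}\label{eq:RK}
(\ell^{\s(z)})_{z\in[u,v]}\ \text{ has the law of }\ (\eta_{\s(v)-\s(z)})_{z\in[u,v]},
\end{equation}
where $\eta$ is the squared modulus of a planar Brownian motion started in the origin.

\begin{lemma}\label{lem:chart}
Let $I=[a,b]$ be a chart.
\begin{enumerate}
\item For $x\in I$, the laws $\QQ_x$ and $\tQ_x$ are equivalent on every $\F_t$, $t<\infty$, and $L^z=\rho(z)\tilde L^z$.
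\item For $a\le u<v\le b$, the laws $\mu,\tilde\mu$ of $\kappa_{T_v}\X$ under $\QQ_u,\tQ_u$ are equivalent, and
\[
\exp\Big(-\frac18\int_u^v\Big(\int_a^w\beta^2\,d\ts\Big)\ts(dw)\Big)\le H(\mu,\tilde\mu)\le\Big(1+\frac3{32}\En(u,v)\Big)^{-1/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\ts=\operatorname{Id}$, so that $\s'=\rho$ and $\s''=\beta\rho$. Let $B=x+W+\frac12\lambda^a-\frac12\lambda^b$ be a reflected Brownian motion in $I$, realized on its canonical space, with continuous occupation densities $\lambda^z$. Write $\tE$ for its expectation. Let $\gamma$ be the inverse of $\Gamma=\int_I\lambda^z\,\tm(dz)$. Then $B_\gamma$ has law $\tQ_x$. Put
\[
N=-\frac12\int_0^\cdot\beta(B_r)\,dW_r,\qquad Z=\exp\Big(N-\frac12\langle N\rangle\Big).
\]
The transition density of $B$ is $O(r^{-1/2})$ as $r\to0$, so $\tE\langle N\rangle_r\to0$ uniformly in $x$. By Khasminskii's lemma, $\langle N\rangle_r$ has all exponential moments for every $r$. By Novikov's criterion, $Z$ is a martingale.

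Under the measure with density process $Z$, the process $W'=W+\frac12\int_0^\cdot\beta(B_r)\,dr$ is a Brownian motion. It\^o's formula gives
\[
\s(B)=\s(x)+\int_0^\cdot\rho(B_r)\,dW'_r+\tfrac12\rho(a)\lambda^a-\tfrac12\rho(b)\lambda^b.
\]
By the Dambis--Dubins--Schwarz theorem and uniqueness in Skorokhod's reflection problem, $\s(B_r)=B'_{c(r)}$, where $c(r)=\int_0^r\rho(B)^2$ and $B'$ is a reflected Brownian motion in $\s(I)$. A change of variables shows that $B'$ has the occupation density $\rho(z)\lambda^z_r$ at level $\s(z)$ and time $c(r)$. Since $\rho\,d\m=d\tm$, the $\m$-integral of this density is $\Gamma_r$. Hence $B_\gamma$ has law $\QQ_x$ under the new measure, and $L^z=\rho(z)\tilde L^z$. The stopping times $\gamma_t$ and $T=T_v(B)$ are finite under both measures. This proves (i) and $\mu\sim\tilde\mu$.

Now take $x=u$. The path $B$ can be recovered from $B_\gamma$, because $\gamma_t=\int_I\tilde L^z_t\,dz$. Therefore $H(\mu,\tilde\mu)=\tE Z_T^{1/2}$. We have $\tE\lambda^z_T=2(v-z\vee u)$ for $z\le v$, so
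\[
\tE\langle N\rangle_T=\frac12\int_u^v\int_a^w\beta(z)^2\,dz\,dw.
\]
Jensen's inequality yields $\tE Z_T^{1/2}\ge\exp(-\frac14\tE\langle N\rangle_T)$, which is the lower bound.

For the upper bound, write $Z^{1/2}=\exp(\frac34N-\frac9{32}\langle N\rangle)^{2/3}\exp(-\frac1{16}\langle N\rangle)$. The first exponential is a supermartingale, so H\"older's inequality gives
\[
\tE Z_T^{1/2}\le\big(\tE e^{-3V/16}\big)^{1/3},\qquad V=\frac14\int_u^v\beta(z)^2\lambda^z_T\,dz\le\langle N\rangle_T.
\]
By \eqref{eq:RK} and the Karhunen--Lo\`eve expansion, $V$ is distributed as a sum of independent exponential variables. Their means $c_i$ add up to $\tE V=\En(u,v)/2$. Thus
\[
\tE e^{-3V/16}=\prod_i\Big(1+\frac3{16}c_i\Big)^{-1}\le\Big(1+\frac3{32}\En(u,v)\Big)^{-1}.\qedhere
\]
\end{proof}

For a chart $I$, let $\tau_I$ be the first time at which the path hits a regular endpoint of $I$.

\begin{lemma}\label{lem:chartkill}
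Let $I$ be a chart and $y\in I$.
\begin{enumerate}
\item For $q\in(0,\infty)$, the laws of $\kappa_q\X$ under the restrictions of $\PP_y$ and $\tP_y$ to $\{q<\tau_I\wedge\zeta\}$ are equivalent.
\item $\PP_y\sim\tP_y$ on $\{\zeta<\tau_I,\ \X_{\zeta-}\in G\setminus N_\kk\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to $\tau_I$, the process $Y$ of Theorem~\ref{thm:IM} has law $\QQ_y$. The first law in (i) is therefore the law of $\kappa_q\X$ under $e^{-A_q}\1_{\{q<\tau_I\}}\QQ_y$, and $A_q<\infty$. So (i) follows from Lemma~\ref{lem:chart}~(i).

On $\{\zeta<\tau_I\}$, the measure $\PP_y$ is given by \eqref{eq:kill} with the time integral restricted to $[0,\tau_I)$. The restricted $\Theta_z$ is carried by $\{\X_{\zeta-}=z\}$. It annihilates a set $F$ if and only if $\int_0^{\tau_I\wedge n}\1_F(\kappa_t\X)\,d_tL^z_t=0$ $\QQ_y$-a.s.\ for all $n$. By Lemma~\ref{lem:chart}~(i), the restricted $\tilde\Theta_z$ has the same null sets. Since $\kk\sim\tk$ on $G\setminus N_\kk$, (ii) follows.
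\end{proof}

\subsubsection{Criteria for Singularity}

\begin{proposition}\label{prop:sing}
For $x<y$ we have $h(x,y-)\le(1+\frac3{32}\En(x,y))^{-1/3}$.
\end{proposition}

\begin{proof}
We may assume that $h(x,y-)>0$. By \eqref{eq:mult}, $\pi_{u,v}$ and $\tpi_{u,v}$ are then non-singular whenever $x\le u<v<y$.

\smallskip\noindent\emph{Step 1: the diffusions are compatible on $[x,y)$.}
The type of $u$ is determined by events in $\F_0$, and these have probability zero or one by Blumenthal's law. The time spent in shunts is $\pi_{u,v}$-a.e.\ equal to $\cl([u,v))$. So non-singularity gives parts (i) and (ii) of Definition~\ref{def:comp}.

For part (iii), let $u<v'<v$ lie in the intersection of a cell with $[x,y)$. By Theorem~\ref{thm:IM} and \eqref{eq:RK}, under $\pi_{u,v}$ the occupation measure of the path has a continuous positive $\m$-density on $[u,v']$. The law of this density is dominated by the law $\Pi$ of $(\eta_{\s(v)-\s(z)})_{z\in[u,v']}$. The analogous statements hold under $\tpi_{u,v}$.

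By non-singularity, some path has a continuous positive occupation density with respect to both $\m$ and $\tm$. Hence $d\tm=\rho\,d\m$ on $[u,v']$ for a continuous $\rho>0$. Under $\tpi_{u,v}$, the law of the $\m$-density is then dominated by the law $\tilde\Pi$ of $(\rho(z)\eta_{\ts(v)-\ts(z)})_{z\in[u,v']}$. Consequently, $\Pi$ and $\tilde\Pi$ are not singular. Let $\Pi^*$ be a probability measure that is absolutely continuous with respect to both.

Let $(\xi_z)$ be the coordinate process on $C([u,v'];(0,\infty))$, with $z$ running from $v'$ down to $u$ as the time parameter. After any positive time, $\log\eta$ has the increments of a local martingale with quadratic variation $4\,dr/\eta_r$. Apply Girsanov's theorem for absolutely continuous changes of measure \cite[Theorem~III.3.24]{JS} to $\Pi^*\ll\Pi$ and to $\Pi^*\ll\tilde\Pi$. It shows that, under $\Pi^*$,
\begin{align*}
d\log\xi&=dM+\theta\,d\langle M\rangle,&d\langle M\rangle&=4\,\xi^{-1}\,d\s,\\
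d\log(\xi/\rho)&=d\tilde M+\tilde\theta\,d\langle\tilde M\rangle,&d\langle\tilde M\rangle&=4\rho\,\xi^{-1}\,d\ts.
\end{align*}
Here $M,\tilde M$ are continuous local martingales starting in zero, and $\int\theta^2\,d\langle M\rangle+\int\tilde\theta^2\,d\langle\tilde M\rangle<\infty$ a.s.

Subtracting, we see that the deterministic function $\log\rho$ is a semimartingale. So it has finite variation \cite[Proposition~I.4.28]{JS}, and hence $M=\tilde M$. Comparing quadratic variations gives $d\s=\rho\,d\ts$. The drift terms give $d\log\rho=4(\theta-\tilde\theta)\rho\,\xi^{-1}\,d\ts$, up to the sign caused by the direction of time. Fixing one typical sample shows that $\log\rho$ has a $\ts$-density in $L^2([u,v'],\ts)$. The intervals $[u,v']$ exhaust the intersection of the cell with $[x,y)$. This proves compatibility.

\smallskip\noindent\emph{Step 2: the bound.}
Let $[u,v]\subset[x,y)$ be a chart. Deleting the time spent below $u$ amounts to replacing $\m$ by $\m|_{[u,v]}$ in \eqref{eq:rep}. This operation therefore maps $\pi_{u,v}$ and $\tpi_{u,v}$ to measures dominated by the laws $\mu$ and $\tilde\mu$ of Lemma~\ref{lem:chart} for $I=[u,v]$. Hence $h(u,v)\le(1+\frac3{32}\En(u,v))^{-1/3}$. For finitely many charts $[u_i,v_i]\subset[x,y)$ in distinct cells, \eqref{eq:mult} yields
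\[
h(x,y-)\le\prod_ih(u_i,v_i)\le\Big(1+\frac3{32}\sum_i\En(u_i,v_i)\Big)^{-1/3}.
\]
By monotone convergence, the supremum of these sums is $\En(x,y)$.
\end{proof}

\begin{lemma}\label{lem:germ}
If $x$ is not good, then $\PP_x\perp\tP_x$ on $\F_0$.
\end{lemma}

\begin{proof}
Suppose that the two laws are not singular on $\F_0$. Both are trivial on $\F_0$, so they coincide there. Hence $x$ has the same type for both diffusions, and the separating time $S_x$ of $\PP_x,\tP_x$ is a.s.\ positive. If $x$ is a trap, it is good.

If $x$ is rising, then a.s.\ $T_y\to0$ as $y\downarrow x$. So $T_y<S_x\wedge\infty$ with positive probability for some $y>x$. By \eqref{eq:sep}, $h(x,y)>0$, and Proposition~\ref{prop:sing} gives $\En(x,y)<\infty$. Falling points are treated symmetrically.

If $x$ is regular, the path oscillates around $x$ immediately. So there are $u<x<y$ such that, with positive probability, the path visits $u$ and then $y$ before $S_x\wedge\infty$. By the strong Markov property, $h(u,y)>0$. Hence the diffusions are compatible on $[u,y)$. In each case $x$ is good.
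\end{proof}

\subsubsection{Criteria for Equivalence}

\begin{proposition}\label{prop:equiv}
Let $x\le x'<y$, where $x$ and $x'$ lie in the same class. Suppose that $\En(x,y)<\infty$ and $p(x',y-)\tilde p(x',y-)>0$. Put $\Lambda=\{T_x=\infty\}$ if $x$ is regular and $\Lambda=\Omega$ otherwise. Then $\pi_{x',y-}\sim\tpi_{x',y-}$ on $\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: cutting the path.}
All points of $[x,y)$ are rising. So we can partition the set of points of $[x',y)$ that are not shunts into countably many intervals $[u_j,v_j)$ such that each $[u_j,v_j]$ is a chart contained in $[x',y)$. Let $\omega_j$ be the piece of the path between $T_{u_j}$ and $T_{v_j}$. Under $\PP_{x'}(\,\cdot\mid\Omega_y)$, the pieces are independent with laws $\pi_{u_j,v_j}/p(u_j,v_j)$.

The pieces determine the path before $T_{y-}$. Indeed, consider the running maximum at a time $t<T_{y-}$. If it lies in $[u_j,v_j)$, then $t$ belongs to the $j$-th piece. Otherwise it is a shunt $w$, and $t=T_w$ by Lemma~\ref{lem:structure}~(ii). By Lemma~\ref{lem:structure}~(iii),
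\[
T_w=\cl([x',w))+\sum_{j\colon v_j\le w}\zeta(\omega_j)
\]
if $w$ is a shunt or one of the points $u_j$. Thus all passage times, the running maximum and the path itself are measurable functions of the pieces. We write $\kappa_{T_{y-}}\X=\Phi((\omega_j)_j)$. Since $\cl=\tcl$ on $[x,y)$, the map $\Phi$ is the same for both diffusions. The path lies in $\Lambda$ if and only if all its pieces do.

\smallskip\noindent\emph{Step 2: comparison without killing.}
Let $I_j$ be the intersection of $[x,v_j]$ with the cell of $u_j$, and put $a_j=\inf I_j$. Either $a_j\in I_j$, or $\s(a_j)=\ts(a_j)=-\infty$ by Lemma~\ref{lem:structure}~(i). Let $\mu_j$ be the law of the passage from $u_j$ to $v_j$ of the process $Y$ from \eqref{eq:rep}, built from $I_j$ and $\m|_{I_j}$ without killing. Define $\tilde\mu_j$ likewise. These are probability measures, and we claim that
\begin{equation}\label{eq:ej}
\mu_j\sim\tilde\mu_j,\qquad H(\mu_j,\tilde\mu_j)\ge e^{-e_j/8},\qquad e_j=\int_{u_j}^{v_j}\Big(\int_{a_j}^w\beta^2\,d\ts\Big)\ts(dw).
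\end{equation}
If $a_j\in I_j$, this is Lemma~\ref{lem:chart}~(ii). Otherwise, apply that lemma to the charts $[a',v_j]$ and let $a'\downarrow a_j$. The resulting laws agree with $\mu_j$ and $\tilde\mu_j$ on the events $\{T_{a'}=\infty\}$, whose probabilities increase to one. This gives the equivalence. It also gives convergence in total variation, and hence the bound.

By \eqref{eq:energy}, $\sum_je_j\le\En(x,y)$. Kakutani's theorem shows that $\mu=\bigotimes_j\mu_j$ and $\tilde\mu=\bigotimes_j\tilde\mu_j$ satisfy
\begin{equation}\label{eq:kak}
\mu\sim\tilde\mu,\qquad H(\mu,\tilde\mu)\ge e^{-\En(x,y)/8}.
\end{equation}

\smallskip\noindent\emph{Step 3: killing.}
Let $A^j<\infty$ be the $\kk$-integral over $I_j$ of the total local times of $\omega_j$. By Theorem~\ref{thm:IM},
\[
\pi_{u_j,v_j}=e^{-A^j}\mu_j\ \text{ on }\Lambda,\qquad p(u_j,v_j)\le\int e^{-A^j}\,d\mu_j.
\]
Therefore $\int\exp(-\sum_jA^j)\,d\mu\ge\prod_jp(u_j,v_j)\ge p(x',y-)>0$. By Kolmogorov's zero-one law, $\sum_jA^j<\infty$ $\mu$-a.s.

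On the event that all pieces lie in $\Lambda$, their joint law has the $\mu$-density $\exp(-\sum_jA^j)/\prod_jp(u_j,v_j)$, which is a.s.\ positive. The same holds for the second diffusion and $\tilde\mu$. By \eqref{eq:kak}, the two joint laws are equivalent on this event, and so are their images under $\Phi$.
\end{proof}

\begin{lemma}\label{lem:scale}
Suppose that all points of $[x,b)$ are regular and that $\En(x,b)<\infty$. Then $\s(b)<\infty$ if and only if $\ts(b)<\infty$.
\end{lemma}

\begin{proof}
If $\ts(b)=\infty$, then $\beta$ vanishes a.e.\ on $(x,b)$. So $\rho$ is constant and $\s(b)=\infty$. If $\ts(b)<\infty$, take $\ts=\operatorname{Id}$. The Cauchy--Schwarz inequality gives
\[
|\log\rho(w)-\log\rho(x)|^2\le\En(x,b)\log\frac{b-x}{b-w}.
\]
Hence $\rho(w)=O((b-w)^{-1/2})$, and $\s(b)<\infty$.
\end{proof}

\begin{lemma}\label{lem:inG}
Let $x_0$ be good and $y>x_0$. Suppose that $\En(x_0,y)<\infty$ and $p(x_0,y-)\tilde p(x_0,y-)>0$. Then $\pi_{x_0,y-}\sim\tpi_{x_0,y-}$ on the set $\Xi_y$ of paths that stay in $G$ and converge to $y$.
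\end{lemma}

\begin{proof}
If $x_0$ is not regular, apply Proposition~\ref{prop:equiv} with $x=x'=x_0$. Now let $x_0$ be regular, and let $b\le y$ be maximal such that all points of $[x_0,b)$ are regular. If $\ts(b)=\infty$, then $\s(b)=\infty$ by Lemma~\ref{lem:scale}. In this case neither diffusion can converge to $b$ from inside the cell, and both measures vanish on $\Xi_y$.

If $\ts(b)<\infty$, then $\En(x,y)<\infty$ whenever $[x,x_0]$ is a chart. A path in $\Xi_y$ attains its minimum. By Lemma~\ref{lem:structure}~(ii), the minimum a.s.\ lies in the cell of $x_0$, and all points between it and $x_0$ are good. So there is a chart $[x,x_0]$ such that $x$ is either a reflecting point or a rational point below the minimum. Proposition~\ref{prop:equiv}, applied with $x'=x_0$ to these countably many $x$, proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:passage}}
Part (i) follows from Proposition~\ref{prop:sing} and \eqref{eq:mult}. The equivalence in (ii) follows from Proposition~\ref{prop:equiv} with $x'=x$ and Lemma~\ref{lem:cond}~(i). If $p(x,y)=\tilde p(x,y)=1$, then all $A^j$ in the proof of that proposition vanish. So $\pi_{x,y}$ and $\tpi_{x,y}$ are the images of $\mu$ and $\tilde\mu$ under $\Phi$, and \eqref{eq:kak} gives the lower bound.\qed

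\subsection{Proof of Theorem \ref{thm:main}}
If $x_0$ is not good, then $S=0=U$ by Lemma~\ref{lem:germ}. We assume from now on that $x_0$ is good.

For $y\in G$, let $B_y$ be the event that the path reaches $y$ without leaving $G$ before. By the strong Markov property, the restrictions of $\PP_{x_0}$ and $\tP_{x_0}$ to $B_y$ are the images under concatenation of
\begin{equation}\label{eq:factor}
\pi'_y\otimes\PP_y\quad\text{and}\quad\tpi'_y\otimes\tP_y,\qquad\text{where }\pi'_y\sim\tpi'_y.
\end{equation}
Here $\pi'_y$ is the restriction of $\pi_{x_0,y}$ to the paths that stay in $G$, and the first factor is absent if $y=x_0$. The equivalence holds by Lemmata \ref{lem:inG} and~\ref{lem:cond}~(i).

Let $\mathcal D$ be the countable set consisting of the rationals, the endpoints of the cells of both diffusions, and the traps in $G$. By the definition of good points, every compact interval in the intersection of a cell with $G$ lies in a chart $I$ with endpoints in $\mathcal D$, and $I$ can be chosen so that the interval contains no regular endpoint of $I$.

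\smallskip\noindent\emph{Step 1: $S\le U$.}
Let $y\notin G$. If $p(x_0,y)\tilde p(x_0,y)=0$ or $\En(x_0,y)=\infty$, then $\pi_{x_0,y}\perp\tpi_{x_0,y}$ by Theorem~\ref{thm:passage}~(i). Otherwise $y$ is not good, and $\PP_y\perp\tP_y$ on $\F_0$ by Lemma~\ref{lem:germ}. In both cases the two laws are singular on $\F_{T_y}\cap\{T_y<\infty\}$. In the second case this uses the strong Markov property and the right-continuity of the filtration. So $S\le T_y$ a.s.\ on $\{T_y<\infty\}$. Since $G$ is an interval, on $\{U<\delta\}$ the time $U$ is the infimum of $T_y$ over a fixed countable set of points $y\notin G$. Hence $S\le U$ a.s.

\smallskip\noindent\emph{Step 2: $S\ge U\wedge\zeta$.}
Let $y\in G\cap\mathcal D$, and let $q>0$ be rational. By \eqref{eq:factor} and Lemma~\ref{lem:lower}, we have $S\ge T_y$ a.s.\ on $B_y$. We also have $S\ge T_y+q$ a.s.\ on the following two kinds of events:
\begin{itemize}
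\item $B_y$ occurs, and the path after $T_y$ satisfies $q<\tau_I\wedge\zeta$, where $I\ni y$ is a chart with endpoints in $\mathcal D$;
\item $B_y$ occurs, $y$ is a trap, and $T_y+q<\zeta$.
\end{itemize}
For the first kind we use Lemma~\ref{lem:chartkill}~(i). For the second kind we use that both processes survive in a trap for time $q$ with positive probability.

Consider a typical path of either diffusion and a time $t<U\wedge\zeta$. Suppose first that the path leaves the class of $\X_t$ before $U\wedge\zeta$. By Lemma~\ref{lem:structure}~(ii), it then visits new points, so $t<T_y<U\wedge\zeta$ for some rational $y\in G$. Hence $S>t$.

Otherwise the path stays in one cell or trap on $[t,U\wedge\zeta)$. Before $U\wedge\zeta$ it visits a point $y\in\mathcal D$ of this class. The events listed above show that $S\ge T_y+q$ for every rational $q$ with $T_y+q<U\wedge\zeta$. In both cases $S\ge t$, which completes Step~2.

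\smallskip
Since $U<\zeta$ on $\{U<\delta\}$, Steps 1 and~2 give $S=U$ there. On $\{U=\delta\}$ they give $S\ge\zeta$. Apply \eqref{eq:sep} with $\tau=\zeta$ and with $\tau=\infty$, and recall that $\F_\zeta=\F$. It remains to show that $\PP_{x_0}$ and $\tP_{x_0}$ are singular on the paths with a separating fate, and equivalent on the other paths in $\{U=\delta\}$.

\smallskip\noindent\emph{Step 3: escape.}
By symmetry, we consider escape to points $z>x_0$. On $\{\X_{\zeta-}\in N_\n\}$ the laws of the limit point are singular. If $U=\delta$ and $\En(x_0,\X_{\zeta-})=\infty$, then $\X_{\zeta-}$ is the deterministic point $g=\sup G$. On this event the two laws are dominated by $\pi_{x_0,g-}$ and $\tpi_{x_0,g-}$, which are singular by Proposition~\ref{prop:sing}.

Let $D=\{z>x_0\colon z\notin N_\n,\ \En(x_0,z)<\infty\}$. By Lemma~\ref{lem:cond}~(ii),
\[
\PP_{x_0}(F,\ U=\delta,\ \text{escape},\ \X_{\zeta-}\in D)=\int_D\frac{\pi_{x_0,z-}(F\cap\Xi_z)}{p(x_0,z-)}\,\n(dz),
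\]
and likewise for $\tP_{x_0}$. Since $\n\sim\tn$ on $D$, Lemma~\ref{lem:inG} shows that both expressions vanish for the same sets $F$.

\smallskip\noindent\emph{Step 4: killing.}
By Lemma~\ref{lem:structure}~(iv), the laws of $\X_{\zeta-}$ on the event of killing are absolutely continuous with respect to $\kk$ and $\tk$. This gives singularity on $\{\X_{\zeta-}\in N_\kk\}$.

Now consider a killed path with $U=\delta$ and $\X_{\zeta-}\notin N_\kk$. It ends in a cell or trap, and we take a visited point $y\in\mathcal D$ of this class. In the case of a cell, the range after $T_y$ has compact closure in the intersection of the cell with $G$, because $\X_{\zeta-}$ has been visited. So the path after $T_y$ satisfies $\zeta<\tau_I$ for a chart $I$ with endpoints in $\mathcal D$. On each of these countably many events the laws are equivalent by \eqref{eq:factor} and Lemma~\ref{lem:chartkill}~(ii). In the case of a trap $y\notin N_\kk$, the two killing rates are both positive or both zero. So $\PP_y\sim\tP_y$, and \eqref{eq:factor} applies again.

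\smallskip\noindent\emph{Step 5: recurrence.}
Only countably many sets $C\subset G$ are recurrent classes for at least one of the diffusions. Fix such a $C$ and $y\in C$. Let $B\subset B_y$ be the event that $U=\delta$ and the path is recurrent in $C$.

Suppose that this fate is not separating. Then $\kk(C)=\tk(C)=0$. If $C$ is a trap, then $\PP_y=\tP_y$. If $C$ is a cell of one diffusion, then $\rho$ is constant on $C$. Each endpoint of $C$ is then either reflecting for both diffusions or at infinite scale for both. So $C$ is a cell of both, with the same characteristics up to normalization, and again $\PP_y=\tP_y$. By \eqref{eq:factor}, the laws are equivalent on $B$.

Suppose that the fate is separating. If one of the laws does not charge $B$, there is nothing to prove. Otherwise $C$ is a recurrent class for both diffusions. Then $\kk(C)=\tk(C)=0$, so $C$ is a cell and $\rho$ is not constant. The scale functions are not affinely related, so there are $a<w<c$ in $C$ with $\PP_w(T_c<T_a)\ne\tP_w(T_c<T_a)$. On $B$, the path returns to $w$ after every exit from $(a,c)$. By the strong law of large numbers, the frequency of exits at $c$ converges to different constants under the two laws. Hence they are singular on $B$.\qed

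\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:ac}]
If $x_0$ is good, then $G$ contains all points close to $x_0$ in the directions in which the path can move. So $S>0$ by Theorem~\ref{thm:main}. Together with Lemma~\ref{lem:germ}, this proves (i).

For (ii), we determine when $\PP_{x_0}(U=R=\delta)=1$. The path a.s.\ stays in the interval $\{y\colon p(x_0,y)>0\}$, which contains $G$. So $\PP_{x_0}$-a.s.\ $U=\delta$ if and only if the two sets are equal. In this case, by Lemma~\ref{lem:structure}~(iv), the remaining conditions say precisely that each of the three separating fates has $\PP_{x_0}$-probability zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cons}]
We may assume that $x_0$ is good, and we have $\kk=\tk=0$. If $a<w$ and $p(a,w)>0$, then $\PP_z(T_w\le t)\ge\PP_a(T_w\le t)>0$ for some $t$ and all $z\in[a,w]$. So a conservative path a.s.\ does not remain in $[a,w)$ from some time on. In particular, $\n$ is carried by the endpoints of $\{y\colon p(x_0,y)>0\}$, and likewise for $\tn$.

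It therefore suffices to prove the following for $y>x_0$ with $\En(x_0,y)<\infty$. If one diffusion hits $y$, or escapes to $y$, with positive probability, then the other one does the same.

All points of $[x_0,y)$ are rising for both diffusions. Let $c>x_0$ be the supremum of the points of $[x_0,y]$ that both can reach. Then $p(x_0,c-)\tilde p(x_0,c-)>0$. Indeed, if $[x_0,c)$ contains a non-regular point $a$, then $p(a,c-)=\tilde p(a,c-)=1$ by the first paragraph. Otherwise one scale function is finite at $c$, and so both are by Lemma~\ref{lem:scale}.

Let $F$ be the event of hitting $c$ if $c<y$, and the given event (hitting or escaping) if $c=y$. One diffusion charges $F$. We claim that it charges $F$ even without leaving $G$ before $T_{c-}$. We have $[x_0,c)\subset G$, so this is clear unless $x_0$ is regular. In that case $[x,x_0]\subset G$ for some $x<x_0$. A path in $F$ crosses $[x,x_0]$ only finitely often before $T_{c-}$, and the claim follows from the strong Markov property.

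A conservative path that converges to $c$ as $t\uparrow T_{c-}$ hits $c$ if $T_{c-}<\infty$ and escapes to $c$ otherwise. So Lemma~\ref{lem:inG} shows that the other diffusion also charges $F$. If $c<y$, both diffusions would reach the rising point $c$, contrary to its definition. Hence $c=y$.
\end{proof}

\appendix

\section{Examples}\label{app:ex}

The first four examples illustrate the new phenomena. The last one concerns the limits of the theorem.

\begin{example}[Start at an entrance point]
Let $(\tP_x)$ be the Bessel process of dimension $d\ge2$ on $[0,\infty)$. Let $(\PP_x)$ have the additional drift $f(z)=z^{-1}|\log z|^{-\alpha}\1_{(0,1/2)}(z)$, where $\alpha>0$. The origin is an entrance point for both processes, and we take $x_0=0$. Here $\ts'(z)=z^{1-d}$ and $\beta=-2f/\ts'$, so
\[
\En(0,y)=4\int_0^yf(z)^2\,\frac{\ts(y)-\ts(z)}{\ts'(z)}\,dz.
\]
As $z\downarrow0$, the fraction is asymptotic to $z/(d-2)$ if $d>2$, and to $z|\log z|$ if $d=2$. Corollary~\ref{cor:cons} gives the following. For $d>2$, we have $S=\delta$ if $\alpha>1/2$ and $S=0$ otherwise. For $d=2$, we have $S=\infty$ if $\alpha>1$ and $S=0$ otherwise.
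\end{example}

\begin{example}[Degenerate equations with Lipschitz coefficients]
Let $\sigma(z)=z^2\wedge1$ and $f(z)=|z|^\alpha(1-|z|)^+$ with $\alpha\ge1$. For $x_0<0$, compare the solutions of
\[
dX_t=(1+f(X_t))\,dt+\sigma(X_t)\,dW_t\qquad\text{and}\qquad d\tilde X_t=dt+\sigma(\tilde X_t)\,dW_t.
\]
The cells are $(-\infty,0)$ and $(0,\infty)$, the origin is a rising shunt, and both processes escape to $\infty$. Near the origin, $\ts'(z)$ is a multiple of $\exp(2/(3z^3))$ on each side, and $\beta=-2f/(\sigma^2\ts')$. The Lebesgue density of the first integral in \eqref{eq:energy} is therefore asymptotic to $2|z|^{2\alpha-4}$ on both sides. So the laws are equivalent if $\alpha>3/2$, and $S=T_0$ otherwise.
\end{example}

\begin{example}[A Cantor set of shunts]
Let the cells be the intervals $[a,b)$, where $(a,b)$ is a gap of the middle-third Cantor set. Let $1$ be a trap, let the other Cantor points outside the cells be rising shunts, and take $\cl=\tcl=0$. In a gap of length $3^{-n}$, the process is a Brownian motion reflected at $a$. It has drift $\theta^n$ under $\PP$, where $\theta>0$, and no drift under $\tP$. Concatenating independent crossings gives $\EE_xT_y\le2(y-x)$ for $x<y$, and likewise under $\tP$. Hence both processes are Feller, and so they are diffusions.

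A gap of length $3^{-n}$ contributes $2\theta^{2n}9^{-n}$ to the energy, so
\[
\En(0,1)=\sum_{n\ge1}(2\theta^2/9)^n.
\]
If $\theta<3/\sqrt2$, the laws are equivalent for every $x_0$. If $\theta\ge3/\sqrt2$, no shunt is good, and $S$ is the first time at which the path is in a shunt, although the crossing of every single gap preserves equivalence.
\end{example}

\begin{example}[Killing]
Consider two Brownian motions on $\mathbb R$ with killing measures $\tk(dz)=dz$ and $\kk=\tk+\varepsilon_0$, where $\varepsilon_0$ is the unit mass at the origin. Then $G=\mathbb R$ and $N_\kk=\{0\}$. So $S=\zeta$ if $\X_{\zeta-}=0$, and $S=\delta$ otherwise. In particular, $\tP_{x_0}\ll\PP_{x_0}$, while $\PP_{x_0}$ is not even locally absolutely continuous with respect to $\tP_{x_0}$.
\end{example}

\begin{example}[The remaining hypotheses are needed]
In both cases below, $S$ is finite with positive probability but is not the first entrance time of any set.

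(a) \emph{The circle.} Consider two diffusions started in $0$ with cells $[n,n+1)$, $n\ge0$. In each cell they are Brownian motions reflected at $n$. The drift is $1/(n+1-z)$ under $\PP$ and zero under $\tP$. Then $\En(0,y)<\infty=\En(0,1)$ for $y<1$, so $S=T_1$. The images modulo one are continuous strong Markov processes on the circle, and they generate the same filtration. They have visited every point of the circle strictly before $S$.

(b) \emph{The simple Markov property.} Let $W$ be a Brownian motion with $W_0=1$ and local time $\ell$ in zero. Let $\epsilon$ be an independent Markov chain on $\{-1,1\}$ started in $1$. Under $\PP$ it jumps at rate one in both directions. Under $\tP$ it jumps from $1$ at rate one, and $-1$ is absorbing. Then $X_t=\epsilon_{\ell_t}|W_t|$ is continuous. It is a time-homogeneous Markov process, because $X_t\ne0$ a.s.\ for each fixed $t$.

Up to null sets, $X$ and $(|W|,\epsilon_\ell)$ generate the same right-continuous filtration. The density of $\tP$ with respect to $\PP$ is positive before the second jump of $\epsilon_\ell$ and zero from then on. So $\PP$-a.s.\ $S$ is the time of this jump. At that time $X$ is in the origin and has already visited a whole neighborhood of it.
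\end{example}

\section{Technical Facts on Diffusions}\label{app:facts}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
\emph{Step 1: initial behavior.}
Let $\sigma=\inf(t<\zeta\colon\X_t>x)$. Under $\PP_x$, on $\{\sigma<\infty\}$ we have $\X_\sigma=x$, and the shifted path exceeds $x$ immediately. The strong Markov property gives $\PP_x(\sigma<\infty)=\PP_x(\sigma<\infty)\PP_x(\sigma=0)$. So a.s.\ $\sigma=0$ if $x$ is rising, and $\sigma=\infty$ otherwise. The same holds for falling points. By the Markov property at rational times, the path is constant on a time interval only in a trap.

\smallskip\noindent\emph{Step 2: loops.}
Let $\mathcal D$ now consist of the rationals and the endpoints of the cells. By the strong Markov property, a.s.\ $p(q,q')>0$ for all $q,q'\in\mathcal D$ such that the path visits $q'$ at some time after visiting $q$.

Suppose that $\X_r=\X_t=z$ with $r<t<\zeta$, and that the maximum $v$ of the path on $[r,t]$ exceeds $z$. Any two points of $\mathcal D\cap[z,v]$ are visited in both orders, so they lie in one class. Thus $(z,v)$ is contained in a cell. Each of $z$ and $v$ is an interior point of this cell or belongs to $\mathcal D$, so it lies in the cell as well. The minimum is treated in the same way. Hence a.s.\ every loop of the path stays in one class.

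By the intermediate value theorem, there are then no three times such that the class at the middle time lies strictly above, or strictly below, the classes at both other times. This proves (ii).

A path started in a regular point $x$ makes loops at $x$ on both sides. So $x$ is an interior point of a cell, and the converse is clear. A point of a cell is revisited immediately by Theorem~\ref{thm:IM}, whereas a shunt is never revisited. Together with Step~1, this shows that the type is determined on $\F_0$.

Let $a\notin C$ be the left endpoint of a cell $C$, and suppose that $\s(a)>-\infty$. The path does not return to $C$ after leaving it. So for $u<c$ in $C$, Theorem~\ref{thm:IM} gives
\[
p(a,c)\le p(u,c)\le\frac{\s(u)-\s(a)}{\s(c)-\s(a)}.
\]
Letting $u\downarrow a$ shows that $a$ is not rising. This proves (i).

\smallskip\noindent\emph{Step 3: time spent in shunts.}
Let $x<y$ and $p(x,y)>0$, and work under $\PP_x(\,\cdot\mid T_y<\infty)$. For $w\in[x,y]$, let $\Sigma_w$ be the time spent in shunts before $T_w$. By (ii), this is the time spent before $T_y$ in the shunts of $[x,w)$, and each shunt is occupied for a single instant. So $w\mapsto\Sigma_w$ is continuous. By the strong Markov property, it has independent increments.

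A continuous process with independent increments is Gaussian. Since $\Sigma\ge0$, it is deterministic. Its increment over $[u,v)$ depends only on $\pi_{u,v}$. Countably many intervals $[x,y)$ with $p(x,y)>0$ cover the rising points. Hence these increments define a diffuse measure $\cl$ on the rising shunts. Falling shunts are treated symmetrically. This proves (iii).

\smallskip\noindent\emph{Step 4: fates.}
The three fates exclude each other. If the path leaves every class it visits before $\zeta$, then by (ii) it converges to a point that it never visits. If it ends in a one-point class, this point is a trap by Step~1, and the fate is killing or recurrence. At most two traps can be reached from $x$.

If the path ends in a cell $C$, apply Theorem~\ref{thm:IM} at the hitting times of the rational points of $C$. There are three possibilities.
\begin{itemize}
\item The path is killed by $A$. We use \eqref{eq:kill}. Each $\Theta_z$ is non-zero, and $d_tL^z_t$ is carried by $\{t\colon Y_t=z,\ L^z_t>0\}$. So the path dies at a visited point of $C$, and the law of this point is equivalent to $\kk|_C$.
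\item The path is not killed by $A$, and $W$ hits $\s(b)$ for an endpoint $b\notin C$. Then the path converges to $b$. By (i) and its mirror image, $C$ cannot be reached from $b$. So $b$ has not been visited, and the path escapes.
\item The path is not killed by $A$, and $W$ runs forever. Then every endpoint outside $C$ has infinite scale. All local times tend to infinity, so $\kk(C)=0$ and $\zeta=\infty$. Every point of $C$ is visited at arbitrarily large times.
\end{itemize}
This proves (iv).
\end{proof}

\end{document}
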